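\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Varadhan's formula for solutions of Trudinger's equation on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study on a metric measure space $X$ the Trudinger equation
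\[
\partial_t u=\Delta_p u^{\frac{1}{p-1}},\qquad p>1 .
\]
For $p=2$ this is the heat flow of the Cheeger energy, which is in general non-linear. We prove Varadhan's short time formula, with the exact constant, for every $p$ and on every complete separable metric space whose balls have finite positive measure. No curvature bound, doubling property, Poincar\'e inequality or strict convexity is assumed. The case $p=2$ gives the lower bound that Ohta and Suzuki \cite{OS} left open for non-smooth spaces. More generally, we show that the vanishing viscosity limit on $X$ is given by the Hopf--Lax formula. If $X$ has the Sobolev-to-Lipschitz property and satisfies a local Sobolev inequality, then the convergence in Varadhan's formula is locally uniform.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,d,\mu)$ be a \textit{metric measure space}, by which we mean a complete separable metric space with a Borel measure that is finite and positive on every ball. We are concerned with non-negative solutions $u=u(x,t)$ of the \textit{Trudinger equation}
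\begin{equation}\label{tru}
\partial_t u=\Delta_p u^{\frac1{p-1}},
\end{equation}
where $p>1$ and $-\Delta_p$ is the subdifferential of the energy
\[
\E(v)=\frac1p\int_X|Dv|^p\,d\mu .
\]
Here $|Dv|$ is the minimal $p$-weak upper gradient. For $p=2$, (\ref{tru}) is the heat flow of Ambrosio, Gigli and Savar\'e \cite{AGS}. Even this flow is non-linear unless $\E$ is a quadratic form, and $\Delta_2$ may be multivalued. Throughout the paper
\begin{equation}\label{const}
p'=\frac p{p-1},\qquad \kappa=(p-1)^{1-p},\qquad \zeta=(p-1)^2p^{-p'} .
\end{equation}

In $\mathbb R^n$ the equation (\ref{tru}) has the solution $u=t^{-n/p}\exp(-\zeta|x|^{p'}t^{-1/(p-1)})$, for which
\[
\lim_{t\to0}t^{\frac1{p-1}}\log u(x,t)=-\zeta|x|^{p'} .
\]
If $p=2$, then $\zeta=\frac14$, and relations of this kind are known as \textit{Varadhan's formula} \cite{Var}. Norris \cite{Nor} proved it for heat kernels on Lipschitz Riemannian manifolds. Ram\'irez \cite{Ram}, Hino and Ram\'irez \cite{HR}, and Ariyoshi and Hino \cite{AH} showed that an integrated version needs no geometric hypothesis: it holds for the semigroup of any strongly local Dirichlet form. All these results concern linear equations.

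The first result for a non-linear semigroup is due to Ohta and Suzuki \cite{OS}, who proved the integrated formula for the heat flow on Finsler manifolds. On metric measure spaces they obtained the upper bound for $p=2$, assuming infinitesimal strict convexity and a local Sobolev-to-Lipschitz property. The lower bound remained open. Our aim is to prove both bounds on an arbitrary space and for all $p$.

As in the linear theory, the formula involves the \textit{intrinsic distance}. Let $\W$ be the space of bounded functions that are locally in $W^{1,p}(X)$ (see Section \ref{secmild}). For measurable sets $A,B\subset X$ put
\begin{equation}\label{dA}
d_A=\esssup\{g\in\W:\ g=0\text{ a.e. on }A,\ |Dg|\le1\},\qquad d_\mu(A,B)=\essinf_B d_A ,
\end{equation}
where the supremum is taken in the lattice of measurable functions modulo null sets.

Here is our first main result (cf. Theorem \ref{thmvar}).

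\begin{theorem}\label{main1}
Let $X$ be any metric measure space and $p>1$. Let $u$ be the mild solution of (\ref{tru}) with a non-negative initial function $u_0\in L^1(X)\cap L^\infty(X)$, and let $A=\{u_0>0\}$. Then, whenever $0<\mu(B)<\infty$,
\begin{equation}\label{varint}
\lim_{t\to0}t^{\frac1{p-1}}\log\int_Bu(\cdot,t)\,d\mu=-\zeta\,d_\mu(A,B)^{p'} .
\end{equation}
Moreover, as $t\to0$,
\begin{equation}\label{varmeas}
\exp\left(t^{\frac1{p-1}}\log u(\cdot,t)\right)\longrightarrow\exp\left(-\zeta d_A^{\,p'}\right)\quad\text{in }L^1(B).
\end{equation}
\end{theorem}

Mild solutions are the limits of the implicit Euler scheme, and they exist on every $X$ (Lemma \ref{lemex}). The relation (\ref{varmeas}) says that $t^{1/(p-1)}\log u\to-\zeta d_A^{p'}$ in measure, the value $-\infty$ being allowed.

One says that $X$ has the \textit{Sobolev-to-Lipschitz property} if
\begin{equation}\label{SL}
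\text{every $g\in\W$ with $|Dg|\le1$ has a $1$-Lipschitz representative.}
\end{equation}
By Proposition \ref{propSL}, this is necessary and sufficient for (\ref{varint}) to hold with the given metric $d$ in place of $d_\mu$.

We deduce Theorem \ref{main1} from Theorem \ref{thmHL}, which identifies the vanishing viscosity limit of the Hamilton--Jacobi equation associated with (\ref{tru}). For $p=2$ and $\mathrm{RCD}(K,\infty)$ spaces, where the flow is linear, this limit was studied by Gigli, Tamanini and Trevisan \cite{GTT} by means of gradient estimates.

Our method starts from that of S\"urig \cite{Sur}. To prove conservation of mass on manifolds, he extends the Caccioppoli inequality for $u^\lambda$ to all $\lambda>1$ by shifting the test function, and he uses an integral maximum principle and a Davies--Gaffney inequality (see also \cite{Sur24}, and \cite{Dav,Gri} for the linear originals). We prove such a Caccioppoli inequality with exact constants and use it at two exponents. The exponent $\lambda=p$ gives the Davies--Gaffney inequality with the optimal constant $\zeta$. The exponent $\lambda=t^{1/(p-1)}\to0$ gives the opposite bound.

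The logarithmic transformation is classical (see \cite{EI}), and the idea of taking weak limits of time averages of bounded functions of $t\log u$ comes from \cite{Ram,HR}. The new step is to show that the weak limits satisfy, for each speed $c>0$, a transport inequality $c|D\Psi|\le\partial_t\Psi$. The time at which $\Psi$ reaches a given level is then, up to the factor $c$, a competitor in (\ref{dA}). Neither linearity nor a linearized semigroup is needed.

For the second main result (cf. Theorem \ref{thmunif}) we assume a \textit{local Sobolev inequality}: every point is the centre of a ball $B$ such that, for some $\chi>1$ and $C_S>0$,
\begin{equation}\label{sob}
\left(\int_X|g|^{p\chi}\right)^{1/\chi}\le C_S\int_X\left(|Dg|^p+|g|^p\right)\quad\text{for all }g\in\W\text{ vanishing outside }B .
\end{equation}

\begin{theorem}\label{main2}
Assume that $X$ satisfies (\ref{SL}) and (\ref{sob}). Let $u$ be as in Theorem \ref{main1}, with $u_0\not\equiv0$. Then, for every compact set $K\subset X$,
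\begin{equation}\label{varunif}
\lim_{t\to0}\left\|t^{\frac1{p-1}}\log u(\cdot,t)+\zeta\,d(\cdot,\supp u_0)^{p'}\right\|_{L^\infty(K)}=0 ,
\end{equation}
where $\supp u_0$ is the support of the measure $u_0\mu$.
\end{theorem}

These hypotheses hold for all $p$ on complete Riemannian or reversible Finsler manifolds, and in $\mathbb R^n$ with any norm. For $p=2$ they hold in all $\mathrm{CD}(K,N)$ spaces with $N<\infty$ (see \cite{Gig,Raj}). The usual passage from integral to pointwise asymptotics uses a parabolic Harnack inequality, which for (\ref{tru}) amounts to volume doubling and a Poincar\'e inequality \cite{EK}. Theorem \ref{main2} assumes neither. We do not treat point sources, nor the irreversible Finsler metrics that are allowed in \cite{OS}.

The paper is organized as follows.

In Section \ref{secmild} we construct mild solutions and prove the Caccioppoli type inequality (Lemma \ref{lemcacc}).

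In Section \ref{secint} we derive from it the sharp Davies--Gaffney inequality and the estimates for small powers of $u$.

Section \ref{secvar} contains the proof of Theorem \ref{main1}. There we also determine the positivity set of a solution (Proposition \ref{proppos}).

Theorem \ref{main2} is proved in Section \ref{secunif}. Section \ref{secex} shows by examples that neither of its hypotheses can be omitted.

The letter $C$ stands for positive constants that may vary from line to line. Integrals without indicated domain or measure are taken over $X$ with respect to $\mu$. We write $u(t)=u(\cdot,t)$.

\section{Mild solutions}\label{secmild}

Let $W^{1,p}(X)$ be the Sobolev space defined by $p$-weak upper gradients. A \textit{cut-off function} is a non-negative Lipschitz function with bounded support. We denote by $\W$ the set of $g\in L^\infty(X)$ such that $g\eta\in W^{1,p}(X)$ for all cut-off functions $\eta$. The subscript $loc$ means ``on every ball''. For $g\in\W$ the function $|Dg|\in L^p_{loc}$ is defined by locality, and $g\in W^{1,p}(X)$ if $g,|Dg|\in L^p(X)$. We use the following standard facts (see \cite{AGS2} and \cite[Chapters 6 and 7]{HKST}).

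\begin{itemize}
\item[(D1)] $\W$ is a vector lattice, and $|Dg_1|=|Dg_2|$ a.e. on $\{g_1=g_2\}$. A bounded $L$-Lipschitz function $g$ lies in $\W$ and has $|Dg|\le L$.
\item[(D2)] If $g=(g_1,\dots,g_m)\in\W^m$ and $\Phi\in C^1(\mathbb R^m)$, then $\Phi(g)\in\W$ and $|D\Phi(g)|\le\sum_i|\partial_i\Phi(g)|\,|Dg_i|$.
\item[(D3)] Let $g_n\in\W$ be uniformly bounded and $|Dg_n|\le\Gamma_n$. If $g_n\to g$ and $\Gamma_n\to\Gamma$ weakly in $L^p_{loc}$, then $g\in\W$ and $|Dg|\le\Gamma$.
\end{itemize}

The functional $\E$, extended by $+\infty$, is convex and lower semi-continuous on $L^p(X)$ and has a dense domain.

By (D1), the family in (\ref{dA}) is closed under maxima, so $d_A$ is the limit of an increasing sequence of its non-negative members. Hence (D3) gives, for all $R>0$,
\begin{equation}\label{dAR}
\min(d_A,R)\in\W,\qquad |D\min(d_A,R)|\le1,\qquad d_A=0\ \text{ a.e. on }A .
\end{equation}
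If $\mu(A)=0$, then $d_A\equiv\infty$.

Let $\Pc$ be the cone of non-negative functions in $L^1(X)\cap L^\infty(X)$. For $f\in\Pc$ and $h>0$ let $v$ be the unique minimizer in $L^p(X)$ of
\[
h\,\E(v)+\int\Big(\frac1p|v|^p-fv\Big).
\]
Truncation shows that $0\le v\le\|f\|_\infty^{1/(p-1)}$. We put $J_hf=v^{p-1}$. By minimality,
\begin{equation}\label{EL}
\int\frac{f-J_hf}{h}\,(w-v)\le\E(w)-\E(v)\qquad\text{for all }w\in L^p(X).
\end{equation}
Thus $J_h$ is one step of the implicit Euler scheme for (\ref{tru}). The next lemma is standard (compare \cite{AGS} for $p=2$).

\begin{lemma}\label{lemex}
$J_h$ maps $\Pc$ to $\Pc$. For $u_0\in\Pc$ the limit
\begin{equation}\label{mild}
u(t)=\lim_{h\to0}J_h^{\lceil t/h\rceil}u_0
\end{equation}
exists in $L^1(X)$, locally uniformly in $t\ge0$. Moreover, $u\in C([0,\infty);L^1(X))$ and $0\le u\le\|u_0\|_\infty$.
\end{lemma}

\begin{proof}
For $i=1,2$ let $v_i^{p-1}=J_{h_i}f_i$ and $\xi_i=(f_i-v_i^{p-1})/h_i$. Let $\gamma(r)=k^{-1}\tanh(kr)$, so that $0\le\gamma'\le1$, and put
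\[
w_1=v_1-\gamma(v_1-v_2),\qquad w_2=v_2+\gamma(v_1-v_2).
\]
By (D2), $|Dw_1|\le(1-\gamma')|Dv_1|+\gamma'|Dv_2|$, and symmetrically for $w_2$. Hence $\E(w_1)+\E(w_2)\le\E(v_1)+\E(v_2)$, and (\ref{EL}) gives
\[
\int(\xi_1-\xi_2)\tanh(k(v_1-v_2))\ge0 .
\]
Let $k\to\infty$. For $f_2=0$ we get $\int J_hf\le\int f$, so $J_hf\in\Pc$. In general we get $\int(\xi_1-\xi_2)\operatorname{sign}(v_1-v_2)\ge0$. Thus the operator
\[
\mathcal A=\{(J_hf,(f-J_hf)/h):f\in\Pc,\ h>0\}
\]
is accretive in $L^1(X)$. Its resolvent on $\Pc$ is $J_h$, and the range of $I+h\overline{\mathcal A}$ contains $L^1_+(X)$.

Next, $\beta(w)=\frac1p|w|^p-fw+\frac1{p'}f^{p'}$ is non-negative and vanishes only where $w=f^{1/(p-1)}$. The minimizer $v$ satisfies $\int\beta(v)\le\int\beta(w)+h\E(w)$ for all $w$. Since $\E$ has a dense domain, $\int\beta(v)\to0$ as $h\to0$. So $J_hf\to f$ a.e. along subsequences, and then in $L^1(X)$, because $\int J_hf\le\int f$. Therefore the domain of $\mathcal A$ is dense in $L^1_+(X)$.

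The theorem of Crandall and Liggett \cite{CL} states that, if an operator is accretive and its resolvents are defined on the closure of its domain, then the Euler scheme started in that closure converges locally uniformly to a continuous function. Applied to $\overline{\mathcal A}$, it proves the lemma.
\end{proof}

\begin{definition}
The function (\ref{mild}) is called the \textit{mild solution} of (\ref{tru}) with initial function $u_0$.
\end{definition}

For $p=2$ this is the gradient flow of $\E$ in $L^2(X)$. In the smooth setting, (\ref{mild}) is the classical construction of weak solutions \cite{AL}. Since $J_h(Mf)=MJ_hf$ for $M>0$, we may and \textit{always will assume that} $0\le u_0\le1$.

\begin{lemma}[Caccioppoli type inequality]\label{lemcacc}
Let $0<\delta\le1$. Let $H,Y,R$ be continuous functions on $[0,2]$ such that, on $(0,2)$, we have $H\in C^2$, $Y\in C^1$, $H''>0$ and
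\begin{equation}\label{HYR}
|sY'(s)|^p\le(1-\delta)\kappa\,s^2H''(s),\qquad \frac{|sH'(s)|^p}{(\delta s^2H''(s))^{p-1}}\le R(s).
\end{equation}
Let $f\in\Pc$, $f\le1$ and $u=J_hf$. Then $Y(u)\in\W$ and, for every non-negative $\eta\in\W$ with bounded support,
\begin{equation}\label{cacc}
\frac1h\int(H(u)-H(f))\eta^p+\int|DY(u)|^p\eta^p\le\int R(u)|D\eta|^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=u^{1/(p-1)}$. For small $\rho>0$ put
\[
U=(v+\rho)^{p-1},\qquad g=\frac{|Dv|}{v+\rho},\qquad G(r)=H'\left((r+\rho)^{p-1}\right).
\]
The function $G$ is increasing and of class $C^1$ near $[0,1]$. For small $\tau>0$, the function $w=v-\tau G(v)\eta^p$ satisfies, by (D2),
\[
|Dw|\le(1-\tau G'(v)\eta^p)|Dv|+\tau p|G(v)|\eta^{p-1}|D\eta| .
\]
We insert $w$ into (\ref{EL}), divide by $\tau$ and let $\tau\to0$. Since
\[
G'(v)|Dv|^p=(p-1)U^2H''(U)g^p,\qquad |G(v)||Dv|^{p-1}=|UH'(U)|g^{p-1},
\]
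the result is
\begin{equation}\label{c1}
\frac1h\int(u-f)G(v)\eta^p+(p-1)\int U^2H''(U)(g\eta)^p\le p\int|UH'(U)|(g\eta)^{p-1}|D\eta| .
\end{equation}
By Young's inequality and (\ref{HYR}),
\[
p|UH'(U)|(g\eta)^{p-1}|D\eta|\le(p-1)\delta\,U^2H''(U)(g\eta)^p+R(U)|D\eta|^p .
\]
Further, $|DU|\le(p-1)Ug$ and $\kappa(p-1)^p=p-1$, whence
\[
|DY(U)|^p\le(1-\delta)(p-1)U^2H''(U)g^p .
\]
Finally, $H_\rho(s)=H(0)+\int_0^sG(r^{1/(p-1)})\,dr$ is convex, so that $H_\rho(u)-H_\rho(f)\le(u-f)G(v)$. Thus (\ref{c1}) implies
\[
\frac1h\int(H_\rho(u)-H_\rho(f))\eta^p+\int|DY(U)|^p\eta^p\le\int R(U)|D\eta|^p .
\]
As $\rho\to0$, we have $H_\rho\to H$ uniformly on $[0,1]$ by monotone convergence of the derivatives. Also $Y(U)\to Y(u)$ and $R(U)\to R(u)$ uniformly. In particular, $|DY(U)|$ stays bounded in $L^p_{loc}$, and (\ref{cacc}) follows from (D3).
\end{proof}

\section{Integral estimates for solutions}\label{secint}

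The constants (\ref{const}) are related by the elementary identity
\begin{equation}\label{leg}
\sup_{a\ge0}\,(ar-\kappa a^pt)=\zeta\,r^{p'}t^{-\frac1{p-1}}\qquad(r\ge0,\ t>0).
\end{equation}

\subsection{Integral maximum principle}

The conditions (\ref{HYR}) hold for $H=s^p$, $\delta=1$, $Y=0$ and $R=p\kappa s^p$. Hence
\begin{equation}\label{caccp}
\int(J_hf)^p\eta^p\le\int f^p\eta^p+p\kappa h\int(J_hf)^p|D\eta|^p .
\end{equation}

\begin{lemma}\label{lemimp}
Let $\xi_0,\dots,\xi_m\in\W$ satisfy $|D\xi_i|\le a_i$ with constants $a_i\ge0$, and put
\[
\xi(t)=\min_{0\le i\le m}\,(\xi_i-\kappa a_i^pt).
\]
Then every mild solution satisfies $\|e^{\xi(t)}u(t)\|_{p}\le\|e^{\xi(0)}u_0\|_{p}$ for all $t>0$.
\end{lemma}

\begin{proof}
Fix $s\ge0$. We apply (\ref{caccp}) with $\eta=e^{\xi(s)}\eta_n$, where $\eta_n\uparrow1$ are cut-off functions with Lipschitz constants $1/n$. As $n\to\infty$ we obtain
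\[
\int(J_hf)^pe^{p\xi(s)}(1-\omega)\le\int f^pe^{p\xi(s)},\qquad \omega=p\kappa h|D\xi(s)|^p\le Ch .
\]
On the set where the minimum defining $\xi(s)$ is attained at the index $i$, we have $|D\xi(s)|\le a_i$ a.e. and $\xi(s+h)\le\xi(s)-\kappa a_i^ph$. Hence $p\xi(s+h)\le p\xi(s)-\omega$ a.e. Since $e^{-\omega}\le(1-\omega)e^{\omega^2}$ for $0\le\omega\le\frac12$, we get for small $h$
\[
\int(J_hf)^pe^{p\xi(s+h)}\le e^{Ch^2}\int f^pe^{p\xi(s)} .
\]
It remains to iterate this $k$ times with $h=t/k$ and to let $k\to\infty$.
\end{proof}

\subsection{Davies--Gaffney type inequality}

\begin{lemma}\label{lemDG}
Let $u$ be a mild solution and $A=\{u_0>0\}$. For all measurable $B$ and all $t>0$,
\begin{equation}\label{DG}
\|u(t)\|_{L^p(B)}\le\exp\left(-\zeta\,d_\mu(A,B)^{p'}t^{-\frac1{p-1}}\right)\|u_0\|_p .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dAR}), Lemma \ref{lemimp} applies to $\xi(t)=a\min(d_A,R)-\kappa a^pt$ and gives
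\[
\|u(t)\|_{L^p(B)}\le\exp\left(\kappa a^pt-a\min(d_\mu(A,B),R)\right)\|u_0\|_p .
\]
Now optimize in $a$ by (\ref{leg}) and let $R\to\infty$.
\end{proof}

\subsection{Small powers of solutions}

\begin{lemma}\label{lemsmall}
Let $u$ be a mild solution, $0<\eps\le\frac12$, and let $\eta$ be a cut-off function. Then, for $0\le s<t$,
\begin{equation}\label{mono}
\int u(t)^\eps\eta^p\ge\int u(s)^\eps\eta^p-2^{p-1}\eps(t-s)\int|D\eta|^p .
\end{equation}
Further, put $w(t)=u(\eps^{p-1}t)^\eps$ and let $0\le\theta\in C_c^1(0,\infty)$. Then $Z=\left(\int_0^\infty\theta w\,dt\right)^{1/p}$ belongs to $\W$ and
\begin{equation}\label{avg}
(1-\eps)^2\kappa p^p\int|DZ|^p\eta^p\le-\int_0^\infty\theta'\int w\,\eta^p\,d\mu\,dt+2^{p-1}\eps\|\theta\|_{L^1}\int|D\eta|^p .
\end{equation}
\end{lemma}

\begin{proof}
For $H=-s^\eps$ we have $|sH'|=\eps s^\eps$ and $s^2H''=\eps(1-\eps)s^\eps$. So (\ref{HYR}) holds with
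\[
Y=\left[(1-\delta)(1-\eps)\kappa p^p\eps^{1-p}\right]^{1/p}s^{\eps/p},\qquad R=2^{p-1}\delta^{1-p}\eps s^\eps .
\]
Taking $\delta=1$, summing (\ref{cacc}) over the steps of the scheme between $s$ and $t$, and letting $h\to0$, we obtain (\ref{mono}).

Now take $\delta=\eps$ and the step $\eps^{p-1}h$. The functions $z_j=(J^j_{\eps^{p-1}h}u_0)^{\eps/p}$ lie in $\W$, and (\ref{cacc}) multiplied by $\eps^{p-1}$ gives
\begin{equation}\label{zj}
(1-\eps)^2\kappa p^p\int|Dz_j|^p\eta^p\le\frac1h\int(z_j^p-z_{j-1}^p)\eta^p+2^{p-1}\eps\int|D\eta|^p .
\end{equation}
Let $\theta_j=\theta(jh)$ and $Z_h=(h+\sum_jh\theta_jz_j^p)^{1/p}$. By (D2) and H\"older's inequality,
\[
|DZ_h|\le Z_h^{1-p}\sum_jh\theta_jz_j^{p-1}|Dz_j|\le\Big(\sum_jh\theta_j|Dz_j|^p\Big)^{1/p}.
\]
We multiply (\ref{zj}) by $h\theta_j$ and sum over $j$. By Lemma \ref{lemex}, as $h\to0$,
\[
Z_h\to Z,\qquad\sum_j\theta_j(z_j^p-z_{j-1}^p)=-\sum_j(\theta_{j+1}-\theta_j)z_j^p\to-\int_0^\infty\theta'w\,dt ,
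\]
boundedly and in $L^1_{loc}$. Hence (\ref{avg}) follows from (D3).
\end{proof}

\subsection{A transport inequality}

The next lemma will convert (\ref{avg}) into a lower bound.

\begin{lemma}\label{lemtrans}
Let $c,T>0$ and $\Psi\in C^1([0,T];L^\infty(X))$. Assume that, for every $t\in[0,T]$,
\begin{equation}\label{trans}
\Psi(t)\in\W\qquad\text{and}\qquad c\,|D\Psi(t)|\le\partial_t\Psi(t)\quad\text{a.e.}
\end{equation}
If $\Psi(0)\ge1$ a.e. on a set $A$, then $\Psi(T)\ge1$ a.e. on $\{d_A<cT\}$.
\end{lemma}

\begin{proof}
Fix $\rho>0$ and a non-increasing $\beta\in C^1(\mathbb R)$ with $\beta=1$ on $(-\infty,1-\rho]$ and $\beta=0$ on $[1,\infty)$. Put
\[
g=c\int_0^T\beta(\Psi(t))\,dt .
\]
Applying (D2) to the Riemann sums of this integral, and then (D3), we find that $g\in\W$ and
\[
|Dg|\le-\int_0^T\beta'(\Psi(t))\,\partial_t\Psi(t)\,dt=\beta(\Psi(0))-\beta(\Psi(T))\le1 .
\]
By (\ref{trans}), $\Psi$ is non-decreasing in $t$. Therefore $g=0$ a.e. on $A$, and so $g\le d_A$ by (\ref{dA}). For the same reason $g=cT$ a.e. on $\{\Psi(T)\le1-\rho\}$. Thus $d_A\ge cT$ a.e. on this set, and we let $\rho\to0$.
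\end{proof}

\section{Varadhan's formula}\label{secvar}

For a measurable function $\varphi:X\to[0,\infty]$ and $t>0$ define
\begin{equation}\label{HL}
Q_t\varphi=\inf_{b\in\mathbb Q}\left(b+\zeta\,d_{\{\varphi<b\}}^{\,p'}\,t^{-\frac1{p-1}}\right).
\end{equation}
This is the Hopf--Lax formula for the intrinsic distance; see (\ref{HLd}) below.

\begin{theorem}\label{thmHL}
Let $u_0\in\Pc$ be positive a.e. on $\{\varphi<\infty\}$, and let $u_\eps$ be the mild solution with initial function $e^{-\varphi/\eps}u_0$. Then, for every $t>0$ and every set $B$ of finite measure,
\[
w_\eps(t):=u_\eps(\eps^{p-1}t)^\eps\longrightarrow e^{-Q_t\varphi}\quad\text{in }L^1(B)\text{ as }\eps\to0 .
\]
\end{theorem}

Formally, $\phi=-\log w_\eps$ solves $\partial_t\phi+\kappa|D\phi|^p=\eps\kappa\Delta_p\phi$, so $\eps$ plays the role of a viscosity.

\begin{proof}
We have $0\le w_\eps\le1$ and $w_\eps(0)=e^{-\varphi}u_0^\eps\to e^{-\varphi}$ a.e. Fix $t>0$.

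\smallskip
\textit{Step 1: the upper bound.} Choose $m\in\mathbb N$ and positive rational numbers $\rho,R,a_1,\dots,a_m$. Put $A_i=\{\varphi<i\rho\}$ and
\[
\xi(\tau)=\min\Big\{m\rho,\ \min_{1\le i\le m}\big(i\rho+a_i\min(d_{A_i},R)-\kappa a_i^p\tau\big)\Big\}.
\]
Then $\xi(0)\le\varphi+\rho$ a.e. Indeed, this is clear where $\varphi\ge m\rho$, and where $(i-1)\rho\le\varphi<i\rho$ with $i\le m$ we have $d_{A_i}=0$. The function $\tau\mapsto\eps^{-1}\xi(\eps^{1-p}\tau)$ has the form required in Lemma \ref{lemimp}, with the constants $0,a_1/\eps,\dots,a_m/\eps$. Hence
\[
\left\|\big(e^{\xi(t)}w_\eps(t)\big)^{1/\eps}\right\|_p\le e^{\rho/\eps}\|u_0\|_p ,
\]
and Chebyshev's inequality gives
\begin{equation}\label{cheb}
\mu\left(\{w_\eps(t)>e^{2\rho-\xi(t)}\}\right)\le e^{-p\rho/\eps}\|u_0\|_p^p\to0 .
\end{equation}
The numbers $a_i$ are chosen independently of each other. So, by (\ref{leg}), the pointwise supremum of $\xi(t)$ over $R,a_1,\dots,a_m$ equals
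\[
\min\Big\{m\rho,\ \min_{1\le i\le m}\big(i\rho+\zeta d_{A_i}^{\,p'}t^{-\frac1{p-1}}\big)\Big\}\ge\min(m\rho,Q_t\varphi).
\]
Thus the infimum of the countably many functions $e^{2\rho-\xi(t)}$ is at most $e^{-Q_t\varphi}$. Applying (\ref{cheb}) to finitely many of them at a time and using dominated convergence, we conclude that
\begin{equation}\label{upper}
\int_B\left(w_\eps(t)-e^{-Q_t\varphi}\right)_+\to0 .
\end{equation}

\smallskip
\textit{Step 2: weak limits.} Any sequence $\eps\to0$ has a subsequence along which $w_\eps\to w$ weakly$^*$ in $L^\infty(X\times(0,\infty))$ and $w_\eps(t)\to\overline w$ weakly$^*$ in $L^\infty(X)$. Let $0\le\theta\in C^1_c(0,\infty)$ and $U_\theta=\int_0^\infty\theta w\,d\tau$. We claim that $U_\theta\in\W$ and that, for every $c>0$,
\begin{equation}\label{limit}
c\,|DU_\theta|\le\zeta c^{p'}U_\theta-\int_0^\infty\theta'w\,d\tau\qquad\text{a.e.}
\end{equation}

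Let $Z_\eps=(\int_0^\infty\theta w_\eps\,d\tau)^{1/p}$. Then $Z_\eps^p\to U_\theta$ weakly$^*$, and
\[
|DZ_\eps^p|\le\Gamma_\eps:=pZ_\eps^{p-1}|DZ_\eps| .
\]
By (\ref{avg}), $\Gamma_\eps$ is bounded in $L^p_{loc}$, so a further subsequence converges weakly in $L^p_{loc}$ to some $\Gamma$. By (D3), $U_\theta\in\W$ and $|DU_\theta|\le\Gamma$. It follows from (\ref{leg}) that $ca\le\kappa a^p+\zeta c^{p'}$ for all $a\ge0$. With $a=p|DZ_\eps|/Z_\eps$ this gives
\[
c\,\Gamma_\eps\le\kappa p^p|DZ_\eps|^p+\zeta c^{p'}Z_\eps^p ,
\]
which also holds where $Z_\eps=0$. We multiply by $\eta^p$, integrate, use (\ref{avg}) and pass to the limit:
\[
c\int\Gamma\eta^p\le\int\Big(\zeta c^{p'}U_\theta-\int_0^\infty\theta'w\,d\tau\Big)\eta^p .
\]
Since the cut-off function $\eta$ is arbitrary, (\ref{limit}) follows.

\smallskip
\textit{Step 3: the lower bound.} Fix $0<\sigma<t$ and a probability density $\vartheta\in C_c^\infty(0,\sigma)$. Put $T=t-\sigma$ and
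\[
U(s)=\int_0^\infty\vartheta(\tau-s)\,w(\tau)\,d\tau,\qquad 0\le s\le T .
\]
Then $U\in C^1([0,T];L^\infty(X))$, and (\ref{limit}) with $\theta=\vartheta(\cdot-s)$ reads
\begin{equation}\label{limit2}
c\,|DU(s)|\le\zeta c^{p'}U(s)+\partial_sU(s).
\end{equation}
By (\ref{mono}) we have, for every cut-off function $\eta$ and uniformly in $\tau\in[0,t]$,
\[
\int w_\eps(0)\eta^p-o(1)\le\int w_\eps(\tau)\eta^p\le\int w_\eps(t)\eta^p+o(1).
\]
Integrating against $\vartheta(\tau)$ and $\vartheta(\tau-T)$ respectively and passing to the limit, we get
\begin{equation}\label{ends}
U(0)\ge e^{-\varphi}\qquad\text{and}\qquad U(T)\le\overline w\qquad\text{a.e.}
\end{equation}

Let $b$ and $c>0$ be rational, and put $\Psi(s)=\exp(b+\zeta c^{p'}s)\,U(s)$. By (\ref{limit2}), $\Psi$ satisfies (\ref{trans}). By (\ref{ends}), $\Psi(0)\ge1$ a.e. on $\{\varphi<b\}$. Lemma \ref{lemtrans} therefore yields
\[
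\overline w\ge U(T)\ge\exp(-b-\zeta c^{p'}T)\quad\text{a.e. on }\{d_{\{\varphi<b\}}<cT\}.
\]
At almost every point we may now let $c$ decrease to $d_{\{\varphi<b\}}/T$, if this value is finite, and then let $\sigma\to0$ along a sequence. Taking the supremum over $b$, we arrive at $\overline w\ge e^{-Q_t\varphi}$.

Finally, we write
\[
\int_B\left|w_\eps(t)-e^{-Q_t\varphi}\right|=2\int_B\left(w_\eps(t)-e^{-Q_t\varphi}\right)_+-\int_B\left(w_\eps(t)-e^{-Q_t\varphi}\right).
\]
By (\ref{upper}), the right hand side tends along our subsequence to $-\int_B(\overline w-e^{-Q_t\varphi})\le0$. Since the initial sequence was arbitrary, the theorem is proved.
\end{proof}

\begin{theorem}\label{thmvar}
Let $u$ be the mild solution with initial function $u_0\in\Pc$, let $A=\{u_0>0\}$ and $0<\mu(B)<\infty$. Then (\ref{varint}) and (\ref{varmeas}) hold.
\end{theorem}

\begin{proof}
Let $\varphi=0$ on $A$ and $\varphi=\infty$ elsewhere. Then $u_\eps=u$, and Theorem \ref{thmHL} gives, for every $\tau>0$,
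\begin{equation}\label{conv}
u(\eps^{p-1}\tau)^\eps\to\exp\left(-\zeta d_A^{\,p'}\tau^{-\frac1{p-1}}\right)\quad\text{in }L^1(B).
\end{equation}
For $\tau=1$ and $\eps=t^{1/(p-1)}$ this is (\ref{varmeas}).

The upper bound in (\ref{varint}) follows from (\ref{DG}) and H\"older's inequality. For the lower bound let $d_\mu(A,B)<r<\infty$. The set $E=B\cap\{d_A<r\}$ has positive measure. By Jensen's inequality and (\ref{varmeas}), again with $\eps=t^{1/(p-1)}$,
\[
\liminf_{t\to0}\left(\frac1{\mu(E)}\int_Bu(t)\right)^{\eps}\ge\lim_{t\to0}\frac1{\mu(E)}\int_Eu(t)^\eps\ge e^{-\zeta r^{p'}} .
\]
It remains to take logarithms and let $r\downarrow d_\mu(A,B)$.
\end{proof}

In particular, the constant $\zeta$ in (\ref{DG}) cannot be increased for any $A,B$ with $\mu(B)<\infty$ and $0<d_\mu(A,B)<\infty$.

\subsection{Infinite propagation speed}

\begin{proposition}\label{proppos}
Let $u$ be a mild solution and $A=\{u_0>0\}$. Then, for every $t>0$, the sets $\{u(t)>0\}$ and $\{d_A<\infty\}$ coincide up to a null set.
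\end{proposition}

\begin{proof}
By (\ref{DG}), $u(t)=0$ a.e. on $\{d_A=\infty\}$. Letting $\eps\to0$ in (\ref{mono}), we see that $\{u(s)>0\}\subset\{u(t)>0\}$ up to a null set whenever $s<t$. Thus, on $\{u(t)=0\}$, we have $u(s)=0$ a.e. for all $s<t$. By (\ref{varmeas}), $d_A=\infty$ a.e. on this set.
\end{proof}

\subsection{Sobolev-to-Lipschitz property}

Denote by $[A]$ the support of the measure $1_A\mu$. For Dirichlet forms, the relation between (\ref{SL}) and Varadhan's formula was studied in \cite{DS}.

\begin{proposition}\label{propSL}
The following are equivalent.
\begin{itemize}
\item[(a)] $X$ satisfies (\ref{SL}).
\item[(b)] $d_A=d(\cdot,[A])$ a.e. for every measurable set $A$.
\item[(c)] Whenever $A,B$ have finite positive measure, the mild solution with $u_0=1_A$ satisfies (\ref{varint}) with $d([A],[B])$ in place of $d_\mu(A,B)$.
\end{itemize}
\end{proposition}

\begin{proof}
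By (D1), always $d_A\ge d(\cdot,[A])$. Under (a), each $g$ in (\ref{dA}) has a $1$-Lipschitz representative, and this representative vanishes on $[A]$. This proves (b). By Theorem \ref{thmvar}, (b) implies (c).

Assume (c), and let $g\in\W$ satisfy $|Dg|\le1$. Fix $x_0\in X$. For rational $\alpha<\beta$ and $n\in\mathbb N$ let
\[
A=\{g\le\alpha\}\cap B(x_0,n),\qquad B=\{g\ge\beta\}\cap B(x_0,n).
\]
Then $(g-\alpha)_+\le d_A$. If both sets have positive measure, (c) and Theorem \ref{thmvar} give $d([A],[B])=d_\mu(A,B)\ge\beta-\alpha$. Remove from $X$ the countably many null sets $A\setminus[A]$ and $B\setminus[B]$. On the remaining set, $g(x)\le\alpha<\beta\le g(y)$ implies $d(x,y)\ge\beta-\alpha$. So $g$ is $1$-Lipschitz there, and (a) follows.
\end{proof}

By (b), under (\ref{SL}) the function (\ref{HL}) takes the familiar form
\begin{equation}\label{HLd}
Q_t\varphi(x)=\essinf_{y\in X}\left(\varphi(y)+\zeta\,d(x,y)^{p'}t^{-\frac1{p-1}}\right).
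\end{equation}

\section{Uniform convergence}\label{secunif}

We apply Moser's iteration \cite{Mos} both to $u$ and to $3-u^\eps$. In the second case the constants do not depend on the viscosity $\eps$, since the gradient term comes from the Hamiltonian. De Giorgi's method was used in a similar way in $\mathbb R^n$ by Chan and Vasseur \cite{CV}.

\begin{lemma}\label{lemmoser}
Assume that (\ref{sob}) holds in $B=B(x_0,r)$. Let $u$ be a mild solution, and let $y$ be one of the functions
\[
\text{\rm(i)}\quad y(\tau)=u(\tau),\qquad\qquad\text{\rm(ii)}\quad y(\tau)=3-u(\eps^{p-1}\tau)^\eps,\quad0<\eps\le\tfrac12 .
\]
Then, for all $k\ge p$ and $0<\sigma\le\min(T,1)$,
\begin{equation}\label{mv}
\esssup_{B(x_0,r/2)}y(T)^k\le C\left(\frac{k^p}\sigma\right)^N\int_{T-\sigma}^T\int_By^k ,
\end{equation}
where $C$ and $N$ depend only on $p,r,\chi$ and $C_S$.
\end{lemma}

\begin{proof}
Let $y_j=J_h^ju_0$ in case (i), and $y_j=3-(J^j_{\eps^{p-1}h}u_0)^\eps$ in case (ii). We claim that, for all $k\ge p$ and with $C=C(p)$,
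\begin{equation}\label{cacck}
\frac1h\int(y_j^k-y_{j-1}^k)\eta^p+\frac{k^{1-p}}C\int|Dy_j^{k/p}|^p\eta^p\le Ck\int y_j^k|D\eta|^p .
\end{equation}
We use Lemma \ref{lemcacc} with $\delta=\frac12$. In case (i) take $H=s^k$. Then $s^2H''\ge(p-1)|sH'|=(p-1)ks^k$, so that (\ref{HYR}) holds with $Y=C^{-1}k^{-1/p'}s^{k/p}$ and $R=Cks^k$.

In case (ii) take $H=\psi^k$, where $\psi(s)=3-s^\eps\in[1,3]$. Then
\[
|sH'|=k\eps\psi^{k-1}s^\eps,\qquad s^2H''\ge\tfrac12|sH'|,\qquad|s(\psi^{k/p})'|^p\le C(k\eps)^{p-1}|sH'| .
\]
So (\ref{HYR}) holds with $Y=C^{-1}(k\eps)^{-1/p'}\psi^{k/p}$ and $R=Ck\eps\psi^k$. Multiplying (\ref{cacc}), for the step $\eps^{p-1}h$, by $\eps^{p-1}$, we again get (\ref{cacck}).

For $i\ge0$ put
\[
B_i=B\left(x_0,\tfrac{1+2^{-i}}2r\right),\qquad T_i=T-\tfrac{1+2^{-i}}2\sigma,\qquad \Omega_i=B_i\times[T_i,T].
\]
Let $0\le\eta\le1$ be a cut-off function with $\eta=1$ on $B_{i+1}$, $\eta=0$ outside $B_i$ and $|D\eta|\le C2^i$. Let $\theta=0$ on $[0,T_i]$, $\theta=1$ on $[T_{i+1},T]$, and let $\theta$ be linear in between. Take $h=T/n$ and write $\theta_j=\theta(jh)$ and $g_j=y_j^{k/p}\eta$. Multiplying (\ref{cacck}) by $h\theta_j$ and summing by parts, we obtain
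\[
\max_{j\le n}\theta_j\int g_j^p+\sum_{j\le n}h\theta_j\int(|Dg_j|^p+g_j^p)\le\frac{C2^{pi}k^p}\sigma\left(\int_{\Omega_i}y^k+o(1)\right)
\]
as $n\to\infty$. With $\nu=1-1/\chi$, H\"older's inequality and (\ref{sob}) give
\[
\int g_j^{p(1+\nu)}\le C_S\left(\int g_j^p\right)^\nu\int(|Dg_j|^p+g_j^p).
\]
We multiply this by $h$, sum over those $j$ with $\theta_j=1$ and let $n\to\infty$:
\[
\int_{\Omega_{i+1}}y^{k(1+\nu)}\le\left(\frac{C2^{pi}k^p}\sigma\int_{\Omega_i}y^k\right)^{1+\nu}.
\]
Apply this with $k_i=k(1+\nu)^i$ in place of $k$. The numbers $M_i=(\int_{\Omega_i}y^{k_i})^{k/k_i}$ then satisfy
\[
M_{i+1}\le(C^{i+1}k^p/\sigma)^{(1+\nu)^{-i}}M_i .
\]
Hence $y^k$ is bounded a.e. on $B(x_0,r/2)\times[T-\sigma/2,T]$ by the right hand side of (\ref{mv}), with $N=1+1/\nu$. Since $y$ is continuous in time with values in $L^1_{loc}$, the bound also holds at time $T$.
\end{proof}

\begin{theorem}\label{thmunif}
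Assume (\ref{SL}) and (\ref{sob}). Let $u$ be the mild solution with initial function $u_0\in\Pc$, $u_0\not\equiv0$. Then (\ref{varunif}) holds for every compact set $K$.
\end{theorem}

\begin{proof}
Let $A=\{u_0>0\}$. By Proposition \ref{propSL}, $d_A=d(\cdot,\supp u_0)$. Fix $x_0\in X$ and put $\ell=d(x_0,\supp u_0)$. For all small $r$, (\ref{sob}) holds in $B=B(x_0,r)$, and $(\ell-r)_+\le d_A\le\ell+r$ on $B$. Write $B'=B(x_0,r/2)$ and $\eps=t^{1/(p-1)}$.

Case (i) of Lemma \ref{lemmoser} with $k=p$ and $\sigma=T=t\le1$, together with (\ref{DG}), gives
\[
\esssup_{B'}u(t)^p\le Ct^{1-N}\exp\left(-p\zeta(\ell-r)_+^{p'}/\eps\right)\|u_0\|_p^p .
\]
Consequently,
\begin{equation}\label{u1}
\limsup_{t\to0}\ \esssup_{B'}\,\eps\log u(t)\le-\zeta(\ell-r)_+^{p'} .
\end{equation}

Case (ii) with $T=1$ and $\sigma<1$, together with (\ref{conv}) and bounded convergence, gives
\begin{multline*}
\limsup_{t\to0}\ \esssup_{B'}\,(3-u(t)^\eps)\\
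\le\left(C\mu(B)(k^p/\sigma)^N\right)^{1/k}\left(3-\exp\left(-\zeta(\ell+r)^{p'}(1-\sigma)^{-\frac1{p-1}}\right)\right).
\end{multline*}
The first factor tends to $1$ as $k\to\infty$. Letting then $\sigma\to0$, we obtain
\begin{equation}\label{u2}
\liminf_{t\to0}\ \essinf_{B'}\,\eps\log u(t)\ge-\zeta(\ell+r)^{p'} .
\end{equation}

Let $\gamma>0$. By (\ref{u1}) and (\ref{u2}), every point is the centre of a ball $B'$ such that
\[
\limsup_{t\to0}\|\eps\log u(t)+\zeta d_A^{\,p'}\|_{L^\infty(B')}\le\gamma .
\]
Finitely many of these balls cover $K$, which proves (\ref{varunif}).
\end{proof}

\section{Weighted lines}\label{secex}

In both examples $d$ is the Euclidean distance. If the density of $\mu$ is such that $L^p(I,\mu)\subset L^1(I,dx)$ for a segment $I$, then $I$ has positive $p$-modulus. In that case every $g\in\W$ with $|Dg|\le1$ has a representative that is $1$-Lipschitz on $I$.

\begin{example}
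Let $X=\mathbb R$, $d\mu=|x|^\alpha dx$ with $\alpha>0$, and $u_0=1_A$ with $A=[-2,-1]$. Since $\mu$ is doubling, (\ref{sob}) holds. Indeed, the Hardy inequality on each half-line gives it near the origin, and elsewhere it is the usual Sobolev inequality.

If $p>1+\alpha$, then $L^p(\mu)\subset L^1_{loc}(dx)$. So (\ref{SL}) holds, and Theorem \ref{main2} applies.

If $p<1+\alpha$, the functions $g_n=\min(1,nx_+)$ satisfy $\int|Dg_n|^p\le Cn^{p-1-\alpha}\to0$. By (D3), $1_{(0,\infty)}$ belongs to $\W$ and has zero gradient. Hence $d_A=\infty$ on $(0,\infty)$, and $u(t)=0$ there for all $t$. Thus the intrinsic distance depends on $p$, and (\ref{SL}) cannot be omitted in Theorem \ref{main2}.
\end{example}

\begin{example}
Let $X=[0,\infty)$ and $I_n=[2^{-n-1},2^{-n}]$ for $n\ge0$. Let $\mu$ have density $2^{-n^2}$ on the two outer thirds of $I_n$ and density $1$ elsewhere. The density is bounded below on compact subsets of $(0,\infty)$, so (\ref{SL}) holds.

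Let $u_0=1_{[1,2]}$. Let $\eta_n$ be the continuous function that equals $1$ on the middle third of $I_n$, vanishes outside $I_n$ and is linear on the outer thirds. Summing (\ref{caccp}) over the steps of the scheme, we get $\int u(t)^p\eta_n^p\le p\kappa t\int|D\eta_n|^p$. Therefore
\[
\essinf_{I_n}u(t)^p\le Ct\,2^{pn-n^2}\to0\quad\text{as }n\to\infty .
\]
So $\log u(t)$ is not essentially bounded on $[0,1]$ for any $t>0$, and (\ref{varunif}) fails. Thus (\ref{sob}) cannot be omitted either.
\end{example}

\end{document}
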